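\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Hqe}{\mathrm{Hqe}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
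\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\sk}[1]{\langle #1\rangle}

\title{A short construction of the bordered invariants from Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hogancamp, Rose, and Wedrich attach dg categories to a marked surface by cutting it along seams. They prove that these categories form a $2$-functor on Bar-Natan bicategories and are coherently independent of the seams. We give a short proof of this theorem. Composition comes from a simplicial category, invariance from the Yoneda lemma, and coherence from surgery on embedded arcs. The proof has no exceptional surfaces, and it gives an explicit model of the $2$-functor that involves no choices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Khovanov homology \cite{Kh1} suggests that the field theories built from quantum $\mathfrak{sl}_2$ have categorified counterparts. For Turaev--Viro theory, Hogancamp, Rose, and Wedrich \cite{HRW} constructed a candidate for the $2$-dimensional layer. It consists of dg categories of surfaces whose morphism complexes compute Rozansky--Willis homology \cite{Roz,Wil}. Their definition starts by cutting the surface into disks, so one must show both that it makes sense and that the cuts do not matter. The purpose of this note is to do both by a shorter route.

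\subsection{The categories associated to a surface}

Let $\Sigma$ be a compact oriented surface without closed components, and let $\Pi$ be a finite collection of disjoint oriented intervals in $\partial\Sigma$. A \emph{seam system} $\Gamma$ is a finite set of disjoint arcs that avoid these intervals and cut $\Sigma$ into disks. For a finite set $\pp$ of points in the intervals, the dg category $\CC(\Sigma,\pp;\Gamma)$ has as objects crossingless tangles with boundary $\pp$. Its morphism complexes are made from the Bar-Natan modules of the thickened disks, joined by one bar complex for each seam.

Let $\bn(\Pi)$ be the tensor product of one Bar-Natan bicategory for each interval. Let $\Mor$ be the Morita bicategory of bigraded dg categories over a commutative ring $\kk$, and let $\Hqe$ be the category of such dg categories with the quasi-equivalences inverted.

\begin{thm}\label{thm:main}
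Let $(\Sigma,\Pi)$ be as above.
\begin{enumerate}
\item[(a)] For every seam system $\Gamma$, the assignment $\pp\mapsto\CC(\Sigma,\pp;\Gamma)$ extends to a $2$-functor $\FF_\Gamma\colon\bn(\Pi)\to\Mor$.
\item[(b)] Inclusions $\Gamma\supseteq\Gamma'$ functorially induce pseudonatural transformations $\FF_\Gamma\Rightarrow\FF_{\Gamma'}$ whose components are given by quasi-equivalences.
\item[(c)] There are dg categories $\CC(\Sigma,\pp)$ and a $2$-functor
\[
\FF\colon\bn(\Pi)\to\Mor,\qquad \pp\mapsto\CC(\Sigma,\pp),
\]
that depend only on $(\Sigma,\Pi)$. Each $\FF_\Gamma$ is joined to $\FF$ by a zigzag of transformations as in \textup{(b)}, naturally in $\Gamma$. In particular, there are canonical isomorphisms $\CC(\Sigma,\pp;\Gamma)\cong\CC(\Sigma,\pp)$ in $\Hqe$, compatible with \textup{(b)}.
\item[(d)] If $(\Sigma,\Pi)$ admits a tessellation, then \textup{(b)} restricts to a functor on the poset of tessellations. The homotopy colimit of the $\CC(\Sigma,\pp;\Gamma)$ over this poset receives a quasi-equivalence from each of them, and is canonically isomorphic to $\CC(\Sigma,\pp)$ in $\Hqe$.
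\end{enumerate}
\end{thm}

Parts (a), (b), and (d) are the main theorem of \cite{HRW}, in the precise form given in \cite[\S4.8]{HRW}. There $\CC(\Sigma,\pp)$ is defined as the homotopy colimit in (d), and the $2$-functors still depend on $\Gamma$. Part (c) removes that dependence. It also covers the surfaces with no tessellation, such as the annulus with $\Pi=\emptyset$.

\subsection{The method}

There are three steps.

First, we read the bar complex of a seam as a family of parallel walls in $\Sigma\times I$. Faces, composition, the boundary action, and the removal of a seam are then all the same operation, namely taking a union of surfaces. One observation (Lemma~\ref{lem:glue}) proves all the identities among them. No planar model of a disk is chosen, so there is nothing to check about rotations or sphericality.

Second, a ball is a collar of any disk in its boundary, so its Bar-Natan module is representable. Invariance under removing a seam is thus the Yoneda lemma (Lemma~\ref{lem:yoneda}). This replaces the argument with Rozansky's projector and homological perturbation.

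Third, we use actual oriented arcs instead of isotopy classes, and we allow trivial and parallel arcs. The resulting poset is contracted by an induction on intersection points (Proposition~\ref{prop:contractible}), which replaces Harer's theorem, the reversal of seams, and the exceptional cases. The category $\CC(\Sigma,\pp)$ is then given by cochains on this poset, composed by the cup product.

Isotopy classes of seams and model categories appear only in \S\ref{ss:tess}, where we translate the result into the form (d).

\subsection{Relation to other work}

\subsubsection{The construction}
The categories $\CC(\Sigma,\pp;\Gamma)$, their bimodules, and the coarsening maps are due to \cite{HRW}, which contains the only earlier proof we know. Composition by shuffles appears already in the dg horizontal trace of Gorsky, Hogancamp, and Wedrich \cite{GHW}. The projectivity behind Lemma~\ref{lem:yoneda} goes back to Khovanov \cite{Kh2}, and it also underlies the projector argument. We use no result of \cite{HRW}.

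\subsubsection{Arc complexes}
The surgery in Proposition~\ref{prop:contractible} is Hatcher's \cite{Hat}, who used it to reprove a theorem of Harer \cite{Har}; see also \cite{HV}. Egas Santander \cite{ES} uses Hatcher's proof for posets of filling arc systems up to isotopy. Dickmann, Himes, Nolte, and Shapiro \cite{DHNS} adapt it to complexes of actual arcs. The version needed here is easier than these, since no arc is ever discarded for being trivial.

\subsubsection{Derived skein theory}
Gluing by a bar construction is a basic feature of the blob complex \cite{MW}, and is an axiom in Bai's derived skein theory for ribbon categories \cite{Bai}. Contractible families of decompositions are used to remove choices in \cite{DK,HKK,SW}. Our cochain model is the usual formula for a homotopy limit \cite{BK}.

\section{Background}

\subsection{Categorical conventions}\label{ss:conventions}

All modules are $\kk$-modules with a $q$-grading. Complexes carry a further cohomological grading, which alone governs signs. Products are formed degreewise. We write $I=[0,1]$, and ``$2$-functor'' means pseudofunctor unless it is called strict. A dg functor is a \emph{quasi-equivalence} if it is a quasi-isomorphism on all morphism complexes and is essentially surjective on $H^0$.

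The objects of $\Mor$ are small dg categories. A $1$-morphism $\mathcal A\to\mathcal B$ is a dg functor from $\mathcal B\otimes\mathcal A^{\op}$ to complexes, composition is the underived tensor product, and $2$-morphisms are bimodule maps. A dg functor $\phi$ gives the bimodule $h_\phi(T,S)=\Hom(\phi S,T)$. The map
\begin{equation}\label{eq:h}
h_\psi\otimes h_\phi\longrightarrow h_{\psi\phi},\qquad g\otimes f\longmapsto g\circ\psi(f),
\end{equation}
has inverse $g\mapsto g\otimes\id$, and it is natural, associative, and unital. So $h$ is a $2$-functor from dg categories to $\Mor$ that reverses $2$-morphisms.

For a finite set $\Gamma$, a \emph{$\Gamma$-simplicial module} $X$ has one simplicial direction for each $\gamma\in\Gamma$. Its total complex is
\[
\Tot X=\bigoplus_{\nn\in\mathbb N^\Gamma}X_\nn\otimes\bigotimes_{\gamma\in\Gamma}\kk[n_\gamma].
\]
The differential adds up the alternating sums of faces in all directions. The last factor supplies the Koszul signs, so $\Gamma$ need not be ordered. Shuffling in every direction gives a chain map $\nabla\colon\Tot X\otimes\Tot Y\to\Tot(X\otimes Y)$ that is natural, associative, and unital \cite[\S5]{EML}. It sends $X_\mm\otimes Y_\nn$ to $(X\otimes Y)_{\mm+\nn}$ by a signed sum of degeneracies. Hence $\Tot$ turns a $\Gamma$-simplicial linear category with a fixed set of objects into a dg category.

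\subsection{The Bar-Natan module of a ball}

A \emph{block} is a $3$-ball with a closed $1$-manifold $L$ in its boundary. A \emph{filling} is a properly embedded dotted surface with boundary $L$. Let $\sk L$ be the module spanned by fillings, modulo isotopy and Bar-Natan's relations \cite[\S11.2]{BN}: a sphere is $0$, a dotted sphere is $1$, two dots on one component give $0$, and a neck equals the sum of the two ways to cut it and place a dot on one side.

We use the standard fact (see \cite{BN,Kai}) that the field theory of the Frobenius algebra $R=\kk[x]/(x^2)$ gives an isomorphism
\begin{equation}\label{eq:ball}
\sk L\cong R^{\otimes\pi_0(L)}.
\end{equation}
A component of genus $g$ with $d$ dots contributes the iterated coproduct of $(2x)^gx^d$, with one output for each boundary circle; a closed component contributes the counit. Indeed, neck-cutting reduces any filling to unions of disks with at most one dot each, and these map to the standard basis.

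\section{Bar-Natan modules for disks}

\subsection{Gluing blocks}

Suppose two blocks are joined along a disk in their boundaries on which their curves agree. The result is a block, and taking the union of fillings gives a bilinear \emph{gluing map} on modules. By \eqref{eq:ball}, the module of a block depends only on the set of its circles, so we may stretch blocks and isotope their curves freely.

\begin{lem}\label{lem:glue}
Consider two maps with the same source and target, each composed of gluing maps and insertions of product surfaces. If they turn any given fillings into the same abstract dotted surfaces, compatibly with the boundary circles, then they are equal. In particular, the order of gluings does not matter, and gluing on a product collar is the identity.
\end{lem}

\begin{proof}
The image of a filling under \eqref{eq:ball} depends only on the genus, dots, and boundary circles of its components.
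\end{proof}

Our blocks will be \emph{prisms} $D\times I$ over a disk $D$, glued along side faces or stacked. A filling $W$ of a prism has $q$-degree
\[
2\,\#\{\text{dots}\}-\chi(W)+\tfrac14\,\#\bigl(\partial W\cap(\partial D\times\partial I)\bigr).
\]
Gluing along a tangle with $e$ endpoints lowers $\chi$ by $e/2$ and removes $2e$ of the points in the last term. Thus all gluing maps preserve degree. A single prism can have fractional degrees, but the morphism spaces below are integrally graded.

\subsection{The Bar-Natan 2-category}

We use a strict model of $\bn$. Its objects are the numbers $n\in\mathbb N$, drawn as standard sets of $n$ points in $I$. A $1$-morphism $m\to n$ is a crossingless tangle in $I\times[0,\ell]$ for some $\ell\ge0$, possibly with closed components, that is vertical near its ends. The composition $\star$ is concatenation, and the identities have length $0$. When a tangle is drawn on a face of a block, we stretch it to fit, so that an identity becomes vertical strands.

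The category $\bn^n_m$ of $1$-morphisms has $\Hom(a,b)=\sk{a\cup b}$, the module of a cube with $a$ and $b$ on opposite faces. Both compositions of $2$-morphisms are gluing maps, so Lemma~\ref{lem:glue} makes $\bn$ a strict $2$-category. Reflecting cobordisms identifies $\bn$ with the $2$-category $\bn^{\op}$ in which the $2$-morphisms are reversed.

\begin{lem}\label{lem:yoneda}
Let two balls $B_1,B_2$ be joined along a rectangle $E$. Suppose that $\partial B_i$ carries a tangle $b_i$ outside $E$, and that $b_1$ and $b_2$ both end in the same $m$ points on the bottom edge of $E$ and $n$ points on its top edge. Then the augmented bar complex
\[
\cdots\to\bigoplus_{a_0,a_1}\sk{b_1\cup a_0}\otimes\sk{a_0\cup a_1}\otimes\sk{a_1\cup b_2}
\to\bigoplus_{a_0}\sk{b_1\cup a_0}\otimes\sk{a_0\cup b_2}\to\sk{b_1\cup b_2}\to0
\]
is contractible. Here the $a_i$ range over $\bn^n_m$, and the differentials are alternating sums of gluing maps.
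\end{lem}

\begin{proof}
The rest of $\partial B_2$ is a disk with the same boundary as $E$. Identifying it with $E$ makes $B_2$ a collar of $E$ and makes $b_2$ an object $b$ of $\bn^n_m$. Then $\sk{a\cup b_2}=\Hom(b,a)$ and $\sk{b_1\cup b_2}=\sk{b_1\cup b}$, compatibly with gluing. For $y$ in bar degree $r\geq-1$, put $H(y)=(-1)^{r+1}y\otimes\id_b$, in the summand with $a_{r+1}=b$. The last face sends $y\otimes\id_b$ to $y$, and the other faces act on $y$. Hence $dH+Hd=\id$.
\end{proof}

\section{The surface invariant}

\subsection{Seams, tangles, and modules}

Fix $(\Sigma,\Pi)$ and let $A\subset\partial\Sigma$ be the union of the closed intervals in $\Pi$. A \emph{seam} is an oriented, neatly embedded arc disjoint from $A$. The disks into which a seam system cuts $\Sigma$ are its \emph{regions}. Let $\PP$ be the poset of seam systems, with an arrow $\Gamma\to\Gamma'$ when $\Gamma\supseteq\Gamma'$. Seams are \emph{not} taken up to isotopy. Since an arc cuts a disk into two disks:
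\begin{itemize}
\item adding a disjoint seam to a seam system gives a seam system;
\item removing $\gamma$ gives a seam system exactly when the two sides of $\gamma$ lie in different regions.
\end{itemize}

Put $\bn(\Pi)=\bigotimes_{\beta\in\Pi}\bn$, and view its objects $\pp$ as standard subsets of $A$. In \cite{HRW} the factor of a negatively oriented interval is $\bn^{\op}$ and acts through the reflection above, so this loses nothing.

A \emph{tangle} with boundary $\pp$ is a pair $(U,T_0)$. Here $T_0\subset\Sigma$ is a neatly embedded compact $1$-manifold whose boundary is a standard subset of $A$, and $U\colon\partial T_0\to\pp$ is a $1$-morphism of $\bn(\Pi)$. We draw it in the surface $\Sigma^+$ obtained by attaching an external collar to each interval, with $U$ in the collars. The formula $V\cdot(U,T_0)=(V\star U,T_0)$ is a strictly associative action that does not interact with any seam.

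\begin{definition}
A \emph{$\Pi$-module} $\MM$ consists of dg categories $\MM(\pp)$ and strictly associative, unital action functors $\bn(\Pi)^\qq_\pp\otimes\MM(\pp)\to\MM(\qq)$. A \emph{map} of $\Pi$-modules is a family of dg functors that commute strictly with the action.
\end{definition}

\begin{lem}\label{lem:morita}
A $\Pi$-module $\MM$ gives a $2$-functor $\bn(\Pi)\to\Mor$ that sends $\pp$ to $\MM(\pp)$ and $V$ to the bimodule $(T,S)\mapsto\Hom(V\cdot S,T)$. Maps of $\Pi$-modules give pseudonatural transformations, compatibly with composition via \eqref{eq:h}.
\end{lem}

\begin{proof}
A $\Pi$-module is a strict $2$-functor to dg categories, and a map is a strict transformation. Precompose with the reflection of cobordisms and postcompose with $h$. The two reversals of $2$-morphisms cancel.
\end{proof}

It therefore suffices to work with $\Pi$-modules.

\subsection{Chain complexes and their composition}

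Fix $\Gamma\in\PP$, and let $S,T$ be tangles with boundary $\pp$ that are transverse to $\Gamma$. Draw $S$ on the bottom of $\Sigma^+\times I$ and $T$ on the top, and join their endpoints by vertical strands.

Given $\nn\in\mathbb N^\Gamma$, replace each $\gamma\times I$ by $n_\gamma+1$ parallel \emph{walls}, numbered from the left of $\gamma$ to its right, with $S$ and $T$ running straight from one wall to the next. The walls cut $\Sigma^+\times I$ into prisms: one over each region $D$, and $n_\gamma$ \emph{slabs} for each seam. A \emph{labelling} $a$ draws on each wall an object $a_{\gamma,i}$ of $\bn^{|T\cap\gamma|}_{|S\cap\gamma|}$, whose endpoints are joined to $S$ and $T$ in their order along $\gamma$. This makes every prism a block. Writing $L_D(a)$ for the curve on the prism over $D$, set
\[
X_\nn(T,S)=\bigoplus_a\ \bigotimes_D\sk{L_D(a)}\otimes\bigotimes_{\gamma\in\Gamma}\bigotimes_{i=1}^{n_\gamma}\sk{a_{\gamma,i-1}\cup a_{\gamma,i}}.
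\]

\begin{construction}\label{con:ops}
These modules carry the following operations.
\begin{enumerate}
\item For $n_\gamma\ge1$, the $i$-th \emph{face} in direction $\gamma$ erases wall $i$ and glues the two blocks beside it. These blocks are distinct, since one of them is a slab.
\item The $i$-th \emph{degeneracy} doubles wall $i$ and fills the new slab with $a_{\gamma,i}\times I$.
\item \emph{Stacking} $X_\nn(T',T)\otimes X_\nn(T,S)\to X_\nn(T',S)$ composes corresponding labels by $\star$ and stacks corresponding prisms. The unit of $T$ is $T\times I$ with identity labels.
\item A $2$-morphism $\phi\colon V\to V'$ of $\bn(\Pi)$ is a combination of fillings of prisms over new collars. Gluing these to the outer faces of $\Sigma^+\times I$ defines the \emph{action} $\phi\cdot{-}\colon X_\nn(T,S)\to X_\nn(V'\cdot T,V\cdot S)$.
\end{enumerate}
\end{construction}

\begin{prop}\label{prop:module}
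For each $\pp$, these operations define a $\Gamma$-simplicial linear category whose objects are the tangles with boundary $\pp$ transverse to $\Gamma$. The $2$-category $\bn(\Pi)$ acts strictly on these categories. Applying $\Tot$ gives a $\Pi$-module $\CC_\Gamma$, with $\Hom(S,T)=\Tot X(T,S)$.
\end{prop}

\begin{proof}
We need the simplicial identities, associativity and unitality of (3) and (4), compatibility of (3) and (4) with (1) and (2), and the interchange law between (3) and (4). The two sides of each identity land in the same summand, because $\star$ is strictly associative and unital. They glue the same fillings along the same faces, up to order and product collars, and any blocks they insert contain the same product surfaces. So they agree by Lemma~\ref{lem:glue}. The last claim follows from the properties of $\nabla$ in \S\ref{ss:conventions}.
\end{proof}

We write $\CC(\Sigma,\pp;\Gamma)=\CC_\Gamma(\pp)$. With Lemma~\ref{lem:morita}, this proves Theorem~\ref{thm:main}(a).

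\begin{lem}\label{lem:isotopy}
An isotopy of tangles in $\Sigma^+$ that fixes their endpoints and stays transverse to $\Gamma$ gives a closed isomorphism of degree zero in $\CC_\Gamma(\pp)$.
\end{lem}

\begin{proof}
The trace of the isotopy, with identity labels, lies in $X_{\mathbf 0}$. Stacking it with the trace of the reverse isotopy, in either order, gives an abstract product surface in every block. By Lemma~\ref{lem:glue}, this is the unit.
\end{proof}

\begin{remark}\label{rem:same}
Let us match this with the definitions in \cite[\S\S4.2--4.6]{HRW}. The prism spaces there are the modules $\sk{L_D(a)}$, computed from a planar picture of $\partial(D\times I)$. Contracting them with one bar complex per seam gives $\Tot X$. The composition there stacks prisms and shuffles morphisms of the forms $f\star\id$ and $\id\star g$, which is $\nabla$ followed by (3). So the category of \cite{HRW} is the full subcategory of $\CC_\Gamma(\pp)$ on the tangles with trivial collar part that cross the seams at standard points. By Lemma~\ref{lem:isotopy}, every object is isomorphic to one of these. Bimodules, their tensor products, and hence all our $2$-functors and transformations restrict to these subcategories.

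The bimodule called $C(T|V|S)$ in \cite{HRW} is $\Hom(V\cdot S,T)$, with $V$ drawn on the sides of the prisms instead of the bottom. For $V\colon\pp\to\qq$, this shifts $q$-degrees by $(|\pp|-|\qq|)/4$. The shift is additive under composition, so either normalization gives a $2$-functor.
\end{remark}

\subsection{Coarsening}

Let $\Gamma\supseteq\Gamma'$ be seam systems. Define $c\colon\CC_\Gamma\to\CC_{\Gamma'}$ to be the inclusion on objects. On $X_\nn$, let it be zero if $n_\gamma>0$ for some $\gamma\in\Gamma\setminus\Gamma'$. Otherwise, let it erase the single wall of each such $\gamma$ and glue the adjacent blocks.

\begin{prop}\label{prop:coarsen}
The maps $c$ make $\Gamma\mapsto\CC_\Gamma$ a functor from $\PP$ to $\Pi$-modules, and each $\CC_\Gamma(\pp)\to\CC_{\Gamma'}(\pp)$ is a quasi-equivalence.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:glue}, walls can be erased in any order, and erasing commutes with stacking, units, the action, and the faces and degeneracies in the directions $\Gamma'$. If $\gamma\in\Gamma\setminus\Gamma'$ and $n_\gamma=1$, the two faces in direction $\gamma$ agree once the remaining wall is erased. So $c$ is a chain map. It respects composition because $\nabla$ adds multidegrees and uses no degeneracy in a direction where both degrees vanish. This proves the first claim.

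For the second we may assume $\Gamma'=\Gamma\setminus\{\gamma\}$, so that $\gamma$ borders two different regions. The cone of $c$ on a morphism complex is the total complex of a double complex, supported in a quadrant, whose rows run in direction $\gamma$. Split a row according to the degrees and labels at the other seams. Each summand is the complex of Lemma~\ref{lem:yoneda} for the two regions at $\gamma$, tensored with the modules of the other blocks. Thus the rows are contractible and the cone is acyclic. Finally, a tangle transverse to $\Gamma'$ becomes transverse to $\Gamma$ after a small isotopy near $\gamma$, so $c$ is essentially surjective by Lemma~\ref{lem:isotopy}.
\end{proof}

This proves Theorem~\ref{thm:main}(b).

\subsection{The poset of seam systems}

For a finite set $F$ of tangles, let $\PP_F\subseteq\PP$ consist of the systems transverse to every member of $F$. We call a poset contractible if its order complex is. Recall that order-preserving maps $u,v$ with $u(\Gamma)\supseteq v(\Gamma)$ for all $\Gamma$ are homotopic.

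\begin{prop}\label{prop:contractible}
The poset $\PP_F$ is contractible. In particular, so is $\PP=\PP_\emptyset$.
\end{prop}

\begin{proof}
The cocores of a decomposition of $\Sigma$ into $0$- and $1$-handles, slid off $A$ and put in general position, show that $\PP_F\ne\emptyset$. By compactness of spheres and Whitehead's theorem, it suffices to show that the inclusion of every finite subposet $Q$ is null-homotopic.

Finitely many seams occur in $Q$; they may well meet one another. Choose $\Delta\in\PP_F$ that is transverse to each of them and shares no endpoint with them. Keeping $\Delta$ fixed, we induct on $N=\sum_\alpha|\alpha\cap\Delta|$, where $\alpha$ runs over the seams of $Q$. If $N=0$, then $\Gamma\subseteq\Gamma\cup\Delta\supseteq\Delta$ is a null-homotopy.

If $N>0$, follow a seam of $\Delta$ that is crossed, from its initial point to the first point $z$ on a seam of $Q$. Call this segment $\delta$, and let $\alpha$ be a seam of $Q$ through $z$. Any seam of $Q$ that misses $\alpha$ also misses $\alpha\cup\delta$, and hence a thin regular neighbourhood of it. Let $\alpha',\alpha''$ be the two frontier arcs of this neighbourhood that run along $\delta$, oriented arbitrarily and chosen transverse to $F$:
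\[
\begin{tikzpicture}[scale=.85]
\fill[gray!15] (-2.5,1.3)--(2.5,1.3)--(2.5,.9)--(.75,.9) to[out=180,in=90] (.4,.55)--(.4,-.5)--(-.4,-.5)--(-.4,.55) to[out=90,in=0] (-.75,.9)--(-2.5,.9)--cycle;
\draw[gray,line width=2pt] (-2.5,.4)--(-2.5,1.7) (2.5,.4)--(2.5,1.7) (-1,-.5)--(1,-.5);
\draw[thick] (-2.5,1.3)--(2.5,1.3);
\draw[thick] (-2.5,.9)--(-.75,.9) to[out=0,in=90] (-.4,.55)--(-.4,-.5);
\draw[thick] (2.5,.9)--(.75,.9) to[out=180,in=90] (.4,.55)--(.4,-.5);
\draw[dashed] (0,-.5)--(0,1.9);
\fill (0,1.3) circle (1.6pt);
\node at (.22,1.52) {$z$};
\node at (-1.5,1.55) {$\alpha$};
\node at (-1.4,.58) {$\alpha'$};
\node at (1.4,.58) {$\alpha''$};
\node at (.19,.2) {$\delta$};
\end{tikzpicture}
\]
They are seams. Together they cross $\Delta$ once near each point of $\alpha\cap\Delta$ other than $z$, and nowhere else. For $\Gamma\in Q$ put
\[
u(\Gamma)=\begin{cases}\Gamma\cup\{\alpha',\alpha''\}&\text{if }\alpha\in\Gamma,\\ \Gamma&\text{otherwise,}\end{cases}
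\qquad\qquad v(\Gamma)=u(\Gamma)\setminus\{\alpha\}.
\]
If $\alpha\in\Gamma$, the shaded hexagon is a region of $u(\Gamma)$ that lies on only one side of $\alpha$, so $v(\Gamma)$ is a seam system. Thus $u$ and $v$ are order-preserving maps $Q\to\PP_F$, and $\Gamma\subseteq u(\Gamma)\supseteq v(\Gamma)$. The inclusion of $Q$ is therefore homotopic to $v$. But $v$ factors through the finite subposet $v(Q)$, for which $N$ is smaller.
\end{proof}

\subsection{A model without seams}

For a nonempty subposet $Q\subseteq\PP$ we define a $\Pi$-module $\CC_Q$. Its objects are the tangles transverse to every system in $Q$. A \emph{cochain} $f\colon S\to T$ of length $s$ and internal degree $i$ assigns to each flag $\Gamma_0\supsetneq\dots\supsetneq\Gamma_s$ in $Q$ a morphism $f(\Gamma_0,\dots,\Gamma_s)\colon S\to T$ of degree $i$ in $\CC_{\Gamma_s}$. Its total degree is $s+i$, and $\Hom(S,T)$ is the product over all lengths. The differential is $\partial+(-1)^sd$, where $d$ is the internal differential and
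\[
(\partial f)(\Gamma_0,\dots,\Gamma_{s+1})=\sum_{k=0}^{s}(-1)^kf(\Gamma_0,\dots,\widehat{\Gamma_k},\dots,\Gamma_{s+1})+(-1)^{s+1}c\bigl(f(\Gamma_0,\dots,\Gamma_s)\bigr).
\]
For $g$ of length $r$ and internal degree $j$, composition is the cup product
\[
(gf)(\Gamma_0,\dots,\Gamma_{r+s})=(-1)^{js}\,c\bigl(g(\Gamma_0,\dots,\Gamma_r)\bigr)\circ f(\Gamma_r,\dots,\Gamma_{r+s}).
\]
The unit is $\Gamma\mapsto\id$, of length $0$, and $\bn(\Pi)$ acts on the values of cochains. Since the maps $c$ form a functor to $\Pi$-modules, the usual identities for the cup product make $\CC_Q$ a $\Pi$-module. Note that $\CC_{\{\Gamma\}}=\CC_\Gamma$, and that restricting cochains gives a map $\CC_Q\to\CC_{Q'}$ whenever $Q'\subseteq Q$.

\begin{lem}\label{lem:restrict}
If $Q'\subseteq Q$ are both contractible, then $\CC_Q\to\CC_{Q'}$ is a quasi-isomorphism on morphism complexes.
\end{lem}

\begin{proof}
Filter by length. By Proposition~\ref{prop:coarsen}, the modules $H^t\Hom_{\CC_\Gamma}(S,T)$ form a local system $\mathcal H^t$ on $Q$, and the spectral sequence has $E_2^{s,t}=H^s(Q;\mathcal H^t)$. The inclusion $Q'\subseteq Q$ is a homotopy equivalence, so restriction is an isomorphism on $E_2$. Both filtrations are exhaustive and complete. A map of such filtered complexes that is an isomorphism on some page is a quasi-isomorphism, by the Eilenberg--Moore comparison theorem \cite[Theorem 5.5.11]{Wei}.
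\end{proof}

\begin{definition}
Let $\CC=\varinjlim_F\CC_{\PP_F}$, the filtered colimit of the restriction maps over all finite sets $F$ of tangles. Set $\CC(\Sigma,\pp)=\CC(\pp)$, and let $\FF$ be the $2$-functor that Lemma~\ref{lem:morita} associates to $\CC$.
\end{definition}

Thus every tangle is an object of $\CC$, and a morphism is a cochain defined on all sufficiently generic flags. No choice has been made.

To compare $\CC$ with $\CC_\Gamma$, let $[\Gamma]$ be the poset of seam systems contained in $\Gamma$. It is contractible, having $\Gamma$ as initial element. Let $\CC^\Gamma=\varinjlim\CC_{\PP_F}$, where now $F$ ranges over the finite sets of tangles transverse to $\Gamma$. For such $F$ we have $[\Gamma]\subseteq\PP_F$. We obtain maps of $\Pi$-modules
\begin{equation}\label{eq:zigzag}
\CC_\Gamma\xrightarrow{\ \iota\ }\CC_{[\Gamma]}\xleftarrow{\ \rho\ }\CC^\Gamma\xrightarrow{\ \kappa\ }\CC.
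\end{equation}
Here $\iota(f)$ is the cochain of length $0$ whose value at $\Gamma'$ is the coarsening of $f$, the map $\rho$ is restriction, and $\kappa$ is the canonical map of colimits.

\begin{thm}\label{thm:zigzag}
The zigzag \eqref{eq:zigzag} is strictly natural in $\Gamma\in\PP$, and its three maps are quasi-equivalences for every $\pp$.
\end{thm}

\begin{proof}
For $\Gamma\supseteq\Gamma'$, the four terms map to their counterparts by coarsening, restriction, the canonical map of colimits, and the identity. The three squares commute by the definitions and the functoriality of $c$.

The map $\iota$ is a section of the restriction $\CC_{[\Gamma]}\to\CC_{\{\Gamma\}}$, so it is a quasi-isomorphism on morphism complexes by Lemma~\ref{lem:restrict}. Now fix $S,T$ transverse to $\Gamma$. By Proposition~\ref{prop:contractible}, Lemma~\ref{lem:restrict}, and exactness of filtered colimits, the complex $\Hom(S,T)$ of $\CC_{\PP_{\{S,T\}}}$ maps quasi-isomorphically to those of $\CC_{[\Gamma]}$, $\CC^\Gamma$, and $\CC$. Hence $\rho$ and $\kappa$ are quasi-isomorphisms on morphism complexes as well.

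The first three terms of \eqref{eq:zigzag} have the same objects, so it remains to see that $\kappa$ is essentially surjective. Given a tangle $T$, choose a parallel copy $\Gamma'$ of $\Gamma$ that is disjoint from $\Gamma$ and transverse to $T$. A small isotopy supported away from $\Gamma'$ takes $T$ to a tangle $T'$ transverse to $\Gamma$. Then $T\cong T'$ in $\CC_{\Gamma'}$ by Lemma~\ref{lem:isotopy}. By Lemma~\ref{lem:restrict} this isomorphism lifts to $H^0\CC_{\PP_{\{T,T'\}}}$, and so $T\cong T'$ in $H^0\CC$.
\end{proof}

With Lemma~\ref{lem:morita}, this proves Theorem~\ref{thm:main}(c).

\begin{remark}
For the annulus, \cite[\S5.1]{HRW} points out a circle's worth of ambiguity, obtained by moving the seam around the core. This is consistent with Proposition~\ref{prop:contractible}. We never identify isotopic seams, so rotations remain as symmetries of $\CC$. In fact, the discrete group of orientation-preserving diffeomorphisms of $\Sigma$ fixing $A$ pointwise acts strictly on $\CC$.
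\end{remark}

\subsection{Comparison with tessellations}\label{ss:tess}

It remains to restate the result in the language of \cite[\S4.8]{HRW}. The \emph{sides} of a region are the sides of seams and the intervals of $\Pi$ on its boundary. A seam system is \emph{tessellating} if no region has exactly one or two sides. The set of isotopy classes of its unoriented seams, with endpoints moving in $\partial\Sigma\setminus A$, is then a \emph{tessellation}. Let $\TT$ be the poset of tessellations under reverse inclusion, and assume $\TT\neq\emptyset$.

Call a seam \emph{essential} if it does not cut off a disk containing at most one interval of $\Pi$. By an innermost disk argument, the seams of a tessellating system are essential and pairwise non-isotopic. No component of $\Sigma$ is a disk with one or two intervals or an annulus with none, since these have no tessellating system.

We choose representatives in the standard way; see \cite[\S1.2]{FM} and \cite{FT}. Give $\Sigma$ a hyperbolic metric in which $A$ is geodesic and the components of $\partial\Sigma\setminus A$ are small horocycles or horocyclic arcs. (Disks without intervals have no essential seams and need no metric.) Each essential seam is isotopic to a unique geodesic orthogonal to the boundary, and straightening takes a tessellating system to an isotopic system. Orienting each geodesic arbitrarily gives an order-preserving map $\sigma\colon\TT\to\PP$.

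\begin{cor}[Harer \cite{Har}]\label{cor:harer}
The poset $\TT$ is a retract of $\PP$, and hence is contractible.
\end{cor}

\begin{proof}
Let $r(\Gamma)$ be the set of isotopy classes of essential seams in $\Gamma$. We claim it is a tessellation. Suppose some region has one or two sides. As the three components above are excluded, one of these sides belongs to a seam with a different region on its other side. That seam is inessential or parallel to another seam, so removing it leaves a seam system with the same $r$. Repeating this ends in a tessellating system, which proves the claim. The map $r$ preserves order, and $r\sigma=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(d)}]
Composing the functor of Proposition~\ref{prop:coarsen} with $\sigma$ gives the required functor on $\TT$. As in \cite{HRW}, homotopy colimits refer to Tabuada's model structure \cite{Tab} on bigraded dg categories, whose weak equivalences are the quasi-equivalences. In any model category, a diagram of weak equivalences over a contractible category has the property that each of its values maps to the homotopy colimit by a weak equivalence \cite[Corollary 29.2]{CS}. By Corollary~\ref{cor:harer}, this applies to $\tau\mapsto\CC_{\sigma(\tau)}(\pp)$ and to the constant diagram $\CC(\pp)$. Theorem~\ref{thm:zigzag} joins these two diagrams by a zigzag of objectwise quasi-equivalences, which identifies the homotopy colimit with $\CC(\Sigma,\pp)$ in $\Hqe$. The same theorem gives the canonical identification for any other representative of a tessellation.
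\end{proof}

\begin{thebibliography}{DHNS}

\bibitem[Bai]{Bai} C.-Y. Bai, \emph{Derived skein module}, arXiv:2606.11122.

\bibitem[BN]{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005), 1443--1499.

\bibitem[BK]{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[CS]{CS} W. Chach\'olski and J. Scherer, \emph{Homotopy theory of diagrams}, Mem. Amer. Math. Soc. 155 (2002), no. 736.

\bibitem[DHNS]{DHNS} R. Dickmann, Z. Himes, A. Nolte, and R. Shapiro, \emph{Homotopy types of fine curve and fine arc complexes}, arXiv:2602.09897.

\bibitem[DK]{DK} T. Dyckerhoff and M. Kapranov, \emph{Triangulated surfaces in triangulated categories}, J. Eur. Math. Soc. 20 (2018), 1473--1524.

\bibitem[ES]{ES} D. Egas Santander, \emph{Comparing fat graph models of moduli space}, arXiv:1508.03433.

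\bibitem[EML]{EML} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$, I}, Ann. of Math. 58 (1953), 55--106.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[FT]{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018), no. 1223.

\bibitem[GHW]{GHW} E. Gorsky, M. Hogancamp, and P. Wedrich, \emph{Derived traces of Soergel categories}, arXiv:2002.06110.

\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov, and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. Inst. Hautes \'Etudes Sci. 126 (2017), 247--318.

\bibitem[Har]{Har} J. L. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986), 157--176.

\bibitem[Hat]{Hat} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991), 189--194.

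\bibitem[HV]{HV} A. Hatcher and K. Vogtmann, \emph{Tethers and homology stability for surfaces}, Algebr. Geom. Topol. 17 (2017), 1871--1916.

\bibitem[HRW]{HRW} M. Hogancamp, D. E. V. Rose, and P. Wedrich, \emph{Bordered invariants from Khovanov homology}, arXiv:2404.06301.

\bibitem[Kai]{Kai} U. Kaiser, \emph{Frobenius algebras and skein modules of surfaces in $3$-manifolds}, Banach Center Publ. 85 (2009), 59--81.

\bibitem[Kh1]{Kh1} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000), 359--426.

\bibitem[Kh2]{Kh2} M. Khovanov, \emph{A functor-valued invariant of tangles}, Algebr. Geom. Topol. 2 (2002), 665--741.

\bibitem[MW]{MW} S. Morrison and K. Walker, \emph{The blob complex}, arXiv:1009.5025.

\bibitem[Roz]{Roz} L. Rozansky, \emph{A categorification of the stable $SU(2)$ Witten--Reshetikhin--Turaev invariant of links in $S^2\times S^1$}, arXiv:1011.1958.

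\bibitem[SW]{SW} C. Schweigert and L. Woike, \emph{Homotopy coherent mapping class group actions and excision for Hochschild complexes of modular categories}, arXiv:2004.14343.

\bibitem[Tab]{Tab} G. Tabuada, \emph{Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories}, C. R. Math. Acad. Sci. Paris 340 (2005), 15--19.

\bibitem[Wei]{Wei} C. A. Weibel, \emph{An introduction to homological algebra}, Cambridge Univ. Press, 1994.

\bibitem[Wil]{Wil} M. Willis, \emph{Khovanov homology for links in $\#^r(S^2\times S^1)$}, Michigan Math. J. 70 (2021), 675--748.

\end{thebibliography}

\end{document}
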